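\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\M}{\mathfrak M}
\newcommand{\p}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Nak}{\mathsf N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\title[Preantipodes, fibres and antipodes]{A fibrewise criterion for preantipodes, and the gap between preantipodes and antipodes}
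\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saracco proved that the coquasi-bialgebra reconstructed from a rigid monoidal category has a preantipode. We replace rigidity by a necessary and sufficient condition. It is valid over any commutative ring, needs no flatness, and is tested on simple comodules over the residue fields. Over a field, the preantipode comes from a coquasi-antipode exactly when simple comodules and their duals have equal dimensions. It follows that the finite dual of a quasi-bialgebra with preantipode is always coquasi-Hopf. Nevertheless, over every field we construct a quasi-bialgebra with preantipode which is not quasi-Hopf, answering a question of Saracco.
\end{abstract}

\maketitle

\section*{Introduction}

Tannaka--Krein reconstruction attaches a coalgebra $H$ to a functor $\cF:\cC\to\M_f$ with values in the finitely generated projective modules over a commutative ring $\K$, and it turns structure on $\cC$ into structure on $H$. Ulbrich \cite{Ul} obtained a Hopf algebra from a monoidal functor on a rigid category. Majid \cite{Ma} obtained a coquasi-bialgebra from a functor which is only quasi-monoidal.

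In Majid's setting, rigidity does not produce a coquasi-antipode, because an object and its dual may have different dimensions \cite[Example 4.5.1]{Sch1}. The appropriate substitute is the preantipode of Ardizzoni and Pavarin. Over a field, a coquasi-bialgebra has one if and only if its finite-dimensional comodules have right duals (\cite[Theorem 3.9]{AP} and \cite[Theorem 2.6]{Sch2}). Over a commutative ring, the main theorem of Saracco's paper \cite{S2} says that $H$ has a preantipode whenever $\cC$ is right rigid. Duals are recovered there from a preantipode only under a flatness assumption.

Our main result, Theorem \ref{thm:main}, determines exactly when $H$ has a preantipode, for arbitrary monoidal $\cC$ and arbitrary $\K$. This happens if and only if the finitely generated projective comodules have right duals, if and only if $H\ot\kappa(\p)$ has a preantipode for the residue field $\kappa(\p)$ of every prime $\p$. It is even enough that each composition factor of $\cF(X)\ot\kappa(\p)$, for $X$ in a generating class, admits a pairing and a copairing with nonzero zigzag. Saracco's theorem is a special case. The difficulty is that $H$ need not be flat, so that kernels of colinear maps need not be comodules and coinvariants need not commute with base change. We get around it by expressing rigidity as the \emph{split} exactness of a complex, and by proving a local-global principle for split exactness.

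We then ask when the conclusion can be strengthened to the existence of a coquasi-antipode. Over a field, \cite[Theorem 2.19]{S2} requires a natural isomorphism between categorical and linear duals. We show that equality of dimensions on simple comodules suffices (Theorem \ref{thm:dim}), so Schauenburg's obstruction is the only one. The finite and the semisimple cases go back to \cite{Sch2}, \cite[\S5.13]{EGNO} and \cite{HO}. The condition is automatic when the reassociator and its inverse are finite tensors. Hence the finite dual of a quasi-bialgebra with preantipode, shown in \cite[Proposition 3.3]{S2} to have a preantipode, is in fact coquasi-Hopf (Theorem \ref{thm:finitedual}). The same method settles a question of Shimizu \cite[\S1.1]{Sh} on the co-Frobenius property (Proposition \ref{prop:qcf}). Over a ring, in contrast, the existence of a coquasi-antipode cannot be read off from the fibres (Remark \ref{rem:ring}).

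Finally, it was left open in the introductions of \cite{S1} and \cite{S3} whether a quasi-bialgebra with preantipode must itself be quasi-Hopf, and we know of no later answer. By Theorem \ref{thm:finitedual}, dimensions cannot provide a counterexample. In Theorem \ref{thm:example} we obtain one from the Picard group of $PGL_4$.

\section{Coquasi-bialgebras and local preantipodes}

We begin by describing the rigidity of a single comodule through linear equations. Our results concern $\K$-modules, but the proof of Theorem \ref{thm:fibre} needs this description in other symmetric monoidal categories as well.

\subsection{Conventions}
We write $\M$ for the category of $\K$-modules. Let $\cV$ be an additive symmetric monoidal category with unit $\I$, in which $\ot$ is biadditive and idempotents split. We use Sweedler's notation without summation signs. Every computation in $\cV$ written with elements stands for the corresponding identity of string diagrams.

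A \emph{coquasi-bialgebra} in $\cV$ is a coalgebra $H$ with coalgebra morphisms $m:H\ot H\to H$ and $u:\I\to H$ and a convolution invertible form $\omega:H^{\ot3}\to\I$, such that $1h=h=h1$, $\omega(g,1,h)=\eps(g)\eps(h)$ and
\begin{gather}
\omega(H\ot H\ot m)*\omega(m\ot H\ot H)=(\eps\ot\omega)*\omega(H\ot m\ot H)*(\omega\ot\eps),\label{eq:pent}\\
m(H\ot m)*\omega=\omega*m(m\ot H).\label{eq:ass}
\end{gather}
As is well known, $\omega^{\pm1}$ then reduces to $\eps\ot\eps$ whenever one of its three arguments is $1$. A \emph{preantipode} \cite{AP} is a morphism $S:H\to H$ with
\begin{gather*}
S(h_1)_1h_2\ot S(h_1)_2=1\ot S(h),\qquad S(h_2)_1\ot h_1S(h_2)_2=S(h)\ot1,\\
\omega(h_1,S(h_2),h_3)=\eps(h).
\end{gather*}

Left comodules form a monoidal category ${}^H\cV$, with the diagonal coaction and with the associativity constraint $\mathfrak a$ given by $\omega^{-1}$. Colinear morphisms $e:V\ot W\to\I$ and $d=d'\ot d'':\I\to W\ot V$ have two colinear \emph{zigzags}
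\begin{align*}
z(e,d)&:V\to V,& v&\mapsto\omega(v_{-1},d'_{-1},d''_{-1})\,e(v_0\ot d'_0)\,d''_0,\\
z'(e,d)&:W\to W,& w&\mapsto\omega^{-1}(d'_{-1},d''_{-1},w_{-1})\,d'_0\,e(d''_0\ot w_0).
\end{align*}
If both are identities, then $W=V^\star$ is a \emph{right dual} of $V$, and $V$ is \emph{right rigid}.

Call a comodule $V$ \emph{finite} if its underlying object has a dual $V^*$ in $\cV$. In $\M$ this means finitely generated and projective, and finite comodules form the category ${}^H\M_f$. The coaction of a finite comodule corresponds to a morphism $t:V\ot V^*\to H$. With a dual basis $v^i\ot v_i$ we write $t_{ij}=t(v_i\ot v^j)$ and $\delta_{ij}=v^j(v_i)$, and we sum over repeated indices. Thus
\[
\rho(v_i)=t_{ij}\ot v_j,\qquad \Delta(t_{il})=t_{ij}\ot t_{jl},\qquad \eps(t_{ij})=\delta_{ij}.
\]
In a general $\cV$, a repeated index stands for the coevaluation of $V$ and $\delta$ for its evaluation.

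Let $M=H\ot V^*$ be the cofree left comodule on $V^*$. We regard it as $\Hom(V,H)$ and write its elements as columns $x=(x_i)$. It has a right coaction $r$, which commutes with the left one, and we put
\[
r(x)_i=(x_j)_1\ot t_{ij}(x_j)_2,\qquad \partial^0:M\to M\ot H,\quad \partial^0x=r(x)-x\ot1.
\]

\subsection{Local preantipodes and duals}
The equations below are those of \cite[Proposition 1.5]{S2}, credited there to Ardizzoni, for the coalgebra $V\ot V^*$.

\begin{definition}
A \emph{local preantipode} for a finite comodule $V$ is a morphism $s:V\ot V^*\to H$ such that
\begin{gather}
(s_{ij})_1t_{jl}\ot(s_{ij})_2=1\ot s_{il},\label{L1}\\
(s_{jl})_1\ot t_{ij}(s_{jl})_2=s_{il}\ot1,\label{L2}\\
\omega(t_{ij},s_{jl},t_{lp})=\delta_{ip}.\label{L3}
\end{gather}
\end{definition}

In the next proposition, (b)$\Rightarrow$(c) is the computation of \cite[Proposition 2.13]{S2}. Over a field, the description of the dual by coinvariants is in \cite[Remark 2.18]{S2}. The idempotent $\tau$ below is modelled on the projections of \cite{HN,AP}.

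\begin{proposition}\label{prop:local}
For a finite comodule $V$ the following are equivalent.
\begin{itemize}
\item[(a)] $V$ is right rigid.
\item[(b)] $z(e,d)=\id_V$ for some comodule $W$ and some colinear $e$ and $d$.
\item[(c)] $V$ has a local preantipode.
\end{itemize}
In this case $W=\ker\partial^0$ exists, is preserved by tensoring, and is a right dual of $V$ with evaluation $e(v_i\ot x)=\eps(x_i)$. Moreover, if $f:V\to V'$ is colinear and $s,s'$ are local preantipodes for $V,V'$, then
\begin{equation}\label{eq:dinat}
s\,(V\ot f^*)=s'\,(f\ot V'^*).
\end{equation}
In particular, local preantipodes are unique.
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Assume (b), write $d=w_j\ot v_j$ and set
\begin{equation}\label{eq:s}
s_{ij}=(w_j)_{-1}\,e(v_i\ot(w_j)_0).
\end{equation}
Colinearity of $d$ reads $(w_j)_{-1}t_{jl}\ot(w_j)_0=1\ot w_l$, and this gives \eqref{L1}. Colinearity of $e$ reads $t_{ij}w_{-1}\,e(v_j\ot w_0)=e(v_i\ot w)1$, and this gives \eqref{L2}. The equation $z(e,d)=\id_V$ is \eqref{L3}.

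Assume (c), and define $\tau:M\to M$ by
\[
\tau(x)_i=\omega^{-1}\big((s_{ij})_1,t_{jl},x_l\big)\,(s_{ij})_2 .
\]
By \eqref{L2}, $\partial^0\tau=0$. We claim that, for every object $N$ and every morphism $x$ into $N\ot M$,
\begin{equation}\label{eq:claim}
(N\ot\partial^0)x=0\quad\Longrightarrow\quad(N\ot\tau)x=x.
\end{equation}
The factor $N$ is never touched, so we suppress it. The hypothesis becomes
\begin{equation}\label{eq:x}
(x_j)_1\ot t_{ij}(x_j)_2=x_i\ot1.
\end{equation}
Rewrite \eqref{eq:pent} as
\[
\omega^{-1}(H\ot m\ot H)*(\eps\ot\omega^{-1})*\omega(H\ot H\ot m)=(\omega\ot\eps)*\omega^{-1}(m\ot H\ot H)
\]
and evaluate it on $t_{ia}\ot s_{aj}\ot t_{jl}\ot x_l$. The left-hand side is
\[
\omega^{-1}\big(t_{ib},(s_{aj})_1t_{jp},(x_l)_1\big)\,\omega^{-1}\big((s_{aj})_2,t_{pq},(x_l)_2\big)\,\omega\big(t_{ba},(s_{aj})_3,t_{ql}(x_l)_3\big).
\]
Its first factor reduces to counits by \eqref{L1}, and so does its last factor by \eqref{eq:x}. The right-hand side is
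\[
\omega\big(t_{ib},(s_{aj})_1,t_{jp}\big)\,\omega^{-1}\big(t_{ba}(s_{aj})_2,t_{pl},x_l\big),
\]
which equals $\eps(x_i)$ by \eqref{L2} and \eqref{L3}. Therefore
\begin{equation}\label{eq:eps}
\omega^{-1}(s_{ip},t_{pq},x_q)=\eps(x_i).
\end{equation}
Next, by \eqref{eq:ass} we have $\omega^{-1}*m(H\ot m)=m(m\ot H)*\omega^{-1}$. On $s_{ij}\ot t_{jl}\ot x_l$ this gives
\begin{multline*}
\omega^{-1}\big((s_{ij})_1,t_{jp},(x_l)_1\big)\,(s_{ij})_2\big(t_{pl}(x_l)_2\big)\\
=\big((s_{ij})_1t_{jp}\big)(x_l)_1\;\omega^{-1}\big((s_{ij})_2,t_{pl},(x_l)_2\big).
\end{multline*}
Using \eqref{eq:x} on the left and \eqref{L1} on the right, we find
\[
\tau(x)_i=(x_l)_1\,\omega^{-1}\big(s_{ip},t_{pl},(x_l)_2\big).
\]
Since $\partial^0$ commutes with the left coaction of $M$, the morphism $(N\ot\rho)x$ satisfies the hypothesis of \eqref{eq:claim} with $N\ot H$ in place of $N$. Applying \eqref{eq:eps} to it, we obtain $\tau(x)_i=(x_i)_1\eps((x_i)_2)=x_i$. This proves \eqref{eq:claim}.

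Taking $x=\tau$ shows that $\tau$ is idempotent. Let $W$ be its image. By \eqref{eq:claim}, $N\ot W$ is the kernel of $N\ot\partial^0$ for every $N$. The case $N=H$ shows that $W$ is a subcomodule of $M$. The pairing $e(v_i\ot x)=\eps(x_i)$ on $V\ot W$ is colinear, as one sees by applying $\eps\ot H$ to \eqref{eq:x}. The columns $w_j=(s_{ij})_i$ lie in $W$ by \eqref{L2}, and $d=w_j\ot v_j$ is colinear by \eqref{L1}. Finally, $z(e,d)=\id_V$ by \eqref{L3}, and $z'(e,d)=\tau|_W=\id_W$. So (a) holds.

Formula \eqref{eq:s}, applied to this dual, returns $s$. Hence $s$ and $s'$ both come from duals. The transpose $f^\star:W'\to W$ is colinear and satisfies $(f^\star\ot V')d_{V'}=(W\ot f)d_V$ and $e_V(V\ot f^\star)=e_{V'}(f\ot W')$. Substituting in \eqref{eq:s} gives \eqref{eq:dinat}.
\end{proof}

\begin{corollary}\label{cor:rigid}
If a coquasi-bialgebra $H$ over $\K$ has a preantipode, then ${}^H\M_f$ is right rigid.
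\end{corollary}

\begin{proof}
A finite comodule $V$ has the local preantipode $S\circ t$, hence a dual $(W,e,d)$ in ${}^H\M$. Write $(\rho\ot\rho)(d)$ as a finite sum $\sum_n g_n\ot w_n\ot h_n\ot y_n$. Then $z'(e,d)=\id_W$ says that $w=\sum_nf_n(w)w_n$, where $f_n(w)=\omega^{-1}(g_n,h_n,w_{-1})\,e(y_n\ot w_0)$. So $W$ is finitely generated and projective.
\end{proof}

\section{Reconstruction without rigidity}

\subsection{Rigidity as split exactness}
For a finite comodule $V$ in $\cV$, consider the beginning of the cobar complex of $(M,r)$,
\[
K(V):\qquad M\xrightarrow{\ \partial^0\ }M\ot H\xrightarrow{\ \partial^1\ }M\ot H\ot H,
\]
where $\partial^1(x\ot h)=r(x)\ot h-x\ot\Delta(h)+x\ot h\ot1$. We say that $K(V)$ is \emph{split exact} if $\id_{M\ot H}=\partial^0\eta+\eta'\partial^1$ for some morphisms $\eta,\eta'$ of $\cV$. In that case $\partial^0=\partial^0\eta\partial^0$. Hence $W=\ker\partial^0$ exists, as the image of the idempotent $\id_M-\eta\partial^0$, and every additive functor preserves this kernel.

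Whenever $W=\ker\partial^0$ exists and is preserved by tensoring, it is a subcomodule of $M$, the pairing $e(v_i\ot x)=\eps(x_i)$ is colinear, and there is a left colinear morphism
\[
\theta:W\ot H\to M,\qquad \theta(x\ot h)_i=(x_j)_1h_1\;\omega\big(t_{ij},(x_j)_2,h_2\big).
\]
Over a field, $\theta$ is the map of the structure theorem of \cite{Sch2,AP}.

\begin{proposition}\label{prop:split}
A finite comodule $V$ is right rigid if and only if $K(V)$ is split exact and $\theta$ is invertible.
\end{proposition}

\begin{proof}
Under either condition, $W$, $e$ and $\theta$ are defined. We first show that $e$ is the evaluation of a duality if and only if $\theta$ is invertible. The former property means that the maps
\[
\chi_{N,P}:\Hom^H(N,W\ot P)\to\Hom^H(V\ot N,P),\qquad f\mapsto(e\ot P)\,\mathfrak a^{-1}(V\ot f),
\]
are bijective for all comodules $N$ and $P$. If $P=H\ot Q$ is cofree, then
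\[
\Hom^H(V\ot N,H\ot Q)\cong\Hom(V\ot N,Q)\cong\Hom^H(N,M\ot Q).
\]
Under this identification $\chi_{N,P}$ is composition with $\theta\ot Q$, because
\[
(e\ot\eps)\,\mathfrak a^{-1}(v_i\ot x\ot h)=\omega(t_{ij},x_j,h)=\eps\big(\theta(x\ot h)_i\big).
\]
By Yoneda's lemma, $\theta$ is invertible if and only if $\chi_{-,P}$ is bijective for all cofree $P$. An arbitrary comodule $P$ is the equalizer of $\Delta\ot P$ and $H\ot\rho$, which are morphisms between cofree comodules. This equalizer is split in $\cV$, so it remains an equalizer of comodules after applying $W\ot-$. Hence bijectivity for cofree $P$ implies bijectivity for all $P$.

In view of Proposition \ref{prop:local}, it remains to show that $K(V)$ is split exact when $\theta$ is invertible. By \eqref{eq:ass} and \eqref{eq:x},
\begin{align*}
r\theta(x\ot h)_i&=(x_l)_1h_1\ot t_{ij}\big((x_l)_2h_2\big)\,\omega\big(t_{jl},(x_l)_3,h_3\big)\\
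&=(x_l)_1h_1\ot\omega\big(t_{ij},(x_l)_2,h_2\big)\big(t_{jl}(x_l)_3\big)h_3=\theta(x\ot h_1)_i\ot h_2 .
\end{align*}
So $\theta$ identifies $(M,r)$ with $(W\ot H,W\ot\Delta)$. For the latter we may take $\eta=W\ot\eps\ot H$ and $\eta'=W\ot\eps\ot H\ot H$.
\end{proof}

The next corollary is an analogue of Takeuchi's reduction of the existence of an antipode to the coradical \cite{Ta}.

\begin{corollary}\label{cor:ext}
Let $\K$ be a field and let $0\to V'\to V\to V''\to0$ be exact in ${}^H\M_f$. If $V'$ and $V''$ are right rigid, then so is $V$, and the sequence of duals is exact.
\end{corollary}

\begin{proof}
We have an exact sequence of complexes $0\to K(V'')\to K(V)\to K(V')\to0$, and the outer two are exact in the middle. By the long exact sequence, $K(V)$ is exact in the middle, hence split exact, and $0\to W''\to W\to W'\to0$ is exact. The maps of the last sequence are compatible with the pairings, so they are the transposes of the given ones. Since $\theta$ is natural in $V$, it is invertible by the five lemma.
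\end{proof}

\subsection{Passing to the fibres}
For a prime ideal $\p$ of $\K$, let $\kappa(\p)$ be the fraction field of $\K/\p$, and put $N(\p)=N\ot\kappa(\p)$.

\begin{theorem}\label{thm:fibre}
Let $H$ be any coquasi-bialgebra over $\K$. A finite comodule $V$ is right rigid if and only if the $H(\p)$-comodule $V(\p)$ is right rigid for every prime $\p$.
\end{theorem}

\begin{proof}
Base change is monoidal, so the condition is necessary. Assume that it holds.

For a prime $\p$, consider the category whose objects are the $\K$-modules and whose morphism spaces are $\Hom(N,N')\ot\kappa(\p)$. Let $\cV_\p$ be its idempotent completion. It satisfies our assumptions on $\cV$, and the obvious functor $J:\M\to\cV_\p$ is additive and symmetric monoidal. The canonical maps
\[
\Hom(N,N')\ot\kappa(\p)\to\Hom_{\kappa(\p)}\big(N(\p),N'(\p)\big)
\]
respect composition and tensor products, and they are bijective when $N$ is finitely generated and projective. A local preantipode, and both sides of each of \eqref{L1}--\eqref{L3}, are morphisms with domain $V\ot V^*$. Hence the local preantipode of $V(\p)$ lifts to a local preantipode of the $JH$-comodule $JV$. By Proposition \ref{prop:local}, $JV$ is right rigid. By Proposition \ref{prop:split}, $JK(V)=K(JV)$ is split exact in $\cV_\p$.

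This holds for all $\p$, so Lemma \ref{lem:lg} of the appendix applies to
\[
E=\End(M\ot H),\quad \mathfrak r=\partial^0\circ\Hom(M\ot H,M),\quad \mathfrak l=\Hom(M\ot H\ot H,M\ot H)\circ\partial^1 .
\]
It shows that $K(V)$ is split exact in $\M$. Consequently every $J$ preserves the kernel $W$ of $\partial^0$, and every $J\theta$ is invertible by Proposition \ref{prop:split}. We apply the lemma twice more. With $E=\End(M)$, $\mathfrak r=\theta\circ\Hom(M,W\ot H)$ and $\mathfrak l=0$, it gives a right inverse of $\theta$. With $E=\End(W\ot H)$, $\mathfrak r=0$ and $\mathfrak l=\Hom(M,W\ot H)\circ\theta$, it gives a left inverse. So $V$ is right rigid by Proposition \ref{prop:split}.
\end{proof}

\subsection{The reconstruction theorem}
Let $(\cC,\boxtimes,\I)$ be an essentially small monoidal category. Let $\cF:\cC\to\M_f$ be \emph{neutral quasi-monoidal}: it comes with an isomorphism $\K\cong\cF(\I)$ and natural isomorphisms $\cF(X)\ot\cF(Y)\cong\cF(X\boxtimes Y)$ which respect the unit constraints. By \cite[Theorem 2.2]{Ma}, in the form recalled in \cite[\S2.1]{S2}, the coend
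\[
H=\int^{X}\cF(X)\ot\cF(X)^*
\]
is a coquasi-bialgebra, and $\cF$ lifts to a monoidal functor $\cC\to{}^H\M_f$. The coaction on $\cF(X)$ corresponds to the structure map $t^X:\cF(X)\ot\cF(X)^*\to H$ of the coend.

We say that a class $\cG$ of objects \emph{generates} $\cC$ if every object is a retract of a (possibly empty) tensor product of objects of $\cG$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\K$ be a commutative ring, $\cC$ an essentially small monoidal category generated by $\cG$, and $\cF:\cC\to\M_f$ a neutral quasi-monoidal functor with coend $H$. The following are equivalent.
\begin{enumerate}
\item $H$ has a preantipode.
\item The category ${}^H\M_f$ is right rigid.
\item The comodule $\cF(X)$ is right rigid for every $X\in\cG$.
\item $H(\p)$ has a preantipode for every prime $\p$ of $\K$.
\item For every prime $\p$, every $X\in\cG$ and every composition factor $L$ of the $H(\p)$-comodule $\cF(X)(\p)$, there are an $H(\p)$-comodule $W$ and colinear maps $e:L\ot W\to\kappa(\p)$ and $d:\kappa(\p)\to W\ot L$ with $z(e,d)\neq0$.
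\end{enumerate}
The preantipode is then unique, and $S\circ t^X$ is given by \eqref{eq:s}.
\end{theorem}

\begin{proof}
Corollary \ref{cor:rigid} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

Assume (3). Right rigid comodules are closed under tensor products and, since idempotents split, under retracts. So every $\cF(X)$ is right rigid and has a unique local preantipode $s^X$. By \eqref{eq:dinat} the maps $s^X$ are dinatural in $X$. Hence there is a unique linear $S:H\to H$ with $St^X=s^X$ for all $X$. Equations \eqref{L1}--\eqref{L3} are the preantipode axioms composed with $t^X$, and the images of the $t^X$ span $H$. This proves (1). If $S'$ is another preantipode, then $S't^X$ is a local preantipode for every $X$, so $S'=S$.

The implication (1)$\Rightarrow$(4) is base change. If (4) holds, then every $L$ has a dual by Corollary \ref{cor:rigid}, and (5) follows.

Assume (5). By Schur's lemma $z=z(e,d)$ is invertible. Replacing $d$ by $(W\ot z^{-1})d$ makes it the identity, so $L$ is right rigid by Proposition \ref{prop:local}. By Corollary \ref{cor:ext}, $\cF(X)(\p)$ is right rigid for all $\p$ and all $X\in\cG$. Now Theorem \ref{thm:fibre} gives (3).
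\end{proof}

Monoidal functors preserve duals, so (3) holds when $\cC$ is right rigid. This recovers \cite[Theorem 2.14]{S2}. If $\cF$ is monoidal, then $\omega$ is trivial and a preantipode is an antipode. In that case the theorem says that the bialgebra $H$ is Hopf if and only if all its fibres are.

\begin{remark}
Rigidity of $\cC$ is not necessary. Let $\cC$ be the free monoidal category on an object $X$ and arrows $\I\to X\to\I$, and let $\cF$ send these arrows to a short exact sequence $\K\to\K^2\to\K$. All the composition factors in (5) are trivial, so $H$ has a preantipode, whatever the quasi-monoidal structure. But every zigzag of $X$ in $\cC$ factors through $\I$, so $X$ has no dual.
\end{remark}

\begin{remark}
Maximal ideals do not suffice in (4). Let $\K=\Z_{(p)}$ and $H=\K[y]$, with $\Delta(y)=y\ot1+1\ot y+py\ot y$. The polynomials of bounded degree form subcoalgebras which are free direct summands of finite rank, so $H$ is the coend of ${}^H\M_f\to\M_f$. The bialgebra $H/pH$ is Hopf. However $H$ is not, because the grouplike element $1+py$ is not invertible.
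\end{remark}

\subsection{The field case}
In this subsection $\K$ is a field, so every coalgebra $H$ is the coend of ${}^H\M_f\to\M_f$. A coquasi-bialgebra is \emph{coquasi-Hopf} if it has a \emph{coquasi-antipode}. This consists of an anti-coalgebra map $\sigma:H\to H$ and forms $\alpha,\beta\in H^*$ with
\begin{gather*}
h_1\beta(h_2)\sigma(h_3)=\beta(h)1,\qquad \sigma(h_1)\alpha(h_2)h_3=\alpha(h)1,\\
\omega\big(h_1,\beta(h_2)\sigma(h_3)\alpha(h_4),h_5\big)=\eps(h)=\omega^{-1}\big(\sigma(h_1),\alpha(h_2)h_3\beta(h_4),\sigma(h_5)\big).
\end{gather*}
For finite categories, the following lemma is the usual argument for the uniqueness of quasi-fibre functors \cite[\S5.1]{EGNO}.

\begin{lemma}\label{lem:exact}
Let $H$ be a coalgebra. An exact linear contravariant functor $G:{}^H\M_f\to\M_f$ is determined up to isomorphism by the numbers $\dim G(L)$, for $L$ simple.
\end{lemma}

\begin{proof}
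A left exact functor is a filtered colimit of representable ones. Hence $G\cong\Hom^H(-,E)$ for some comodule $E$. This comodule is injective. Indeed, let $N'\subseteq N$ be comodules, let $f:N'\to E$ be colinear, and let $V\subseteq N$ be a finite-dimensional subcomodule. By exactness of $G$, the restriction of $f$ to $N'\cap V$ extends to $V$. So $f$ extends to $N'+V$, and by Zorn's lemma it extends to $N$. Therefore $E$ is the injective hull of its socle, in which $L$ has multiplicity $\dim G(L)/\dim\End^H(L)$.
\end{proof}

\begin{theorem}\label{thm:dim}
A coquasi-bialgebra $H$ over a field is coquasi-Hopf if and only if every simple comodule $L$ has a right dual with $\dim L^\star=\dim L$.
\end{theorem}

\begin{proof}
Given linear maps $\sigma,\alpha,\beta$, consider for each finite comodule $V$ the formulas
\begin{equation}\label{eq:anti}
\rho(v^j)=\sigma(t_{ij})\ot v^i,\qquad e(v_i\ot v^j)=\beta(t_{ij}),\qquad d=\alpha(t_{ij})\,v^i\ot v_j.
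\end{equation}
The map $\sigma$ is an anti-coalgebra map exactly when $\rho$ is a coaction on every $V^*$. The four axioms then say, in order, that $e$ is colinear, that $d$ is colinear, that $z(e,d)=\id$ and that $z'(e,d)=\id$, for every $V$. In particular the condition is necessary.

Conversely, assume the condition. By Corollary \ref{cor:ext}, all finite comodules are right rigid and $V\mapsto V^\star$ is exact. By Lemma \ref{lem:exact}, there is a natural isomorphism of vector spaces $V^\star\cong V^*$. We conclude as in \cite[Remark 2.17]{S2}. Transport the coaction, the evaluation and the coevaluation to $V^*$. Their matrix coefficients are dinatural in $V$, so they factor through the coend $H$. Thus they have the form \eqref{eq:anti}, and $(\sigma,\alpha,\beta)$ is a coquasi-antipode.
\end{proof}

We shall use the familiar tensor power trick twice. Suppose that $\nu:{}^H\M_f\to\mathbb N$ is multiplicative and that $C^{-1}\dim V\le\nu(V)\le C\dim V$ for a constant $C$ and all $V$. Applying this to $V^{\ot n}$ and taking $n$-th roots gives $\nu=\dim$.

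\begin{corollary}\label{cor:finite}
Let $H$ have a preantipode, and suppose that $\omega$ and $\omega^{-1}$ lie in the subspace $H^*\ot H^*\ot H^*$ of $(H^{\ot3})^*$. Then $H$ is coquasi-Hopf.
\end{corollary}

\begin{proof}
Write each of $\omega$ and $\omega^{-1}$ as a sum of at most $C$ pure tensors. Let $(V^\star,e,d)$ be a dual of $V$, and let $n$ be the rank of the tensor $d\in V^\star\ot V$. The formulas for the zigzags express each of $\id_V$ and $\id_{V^\star}$ as a sum of at most $C$ linear maps of rank at most $n$. Since $n\le\min(\dim V,\dim V^\star)$, we get $\dim V\le C\dim V^\star$ and $\dim V^\star\le C\dim V$. The function $V\mapsto\dim V^\star$ is multiplicative, so it equals $\dim$, and Theorem \ref{thm:dim} applies.
\end{proof}

For finite-dimensional $H$ this is due to Schauenburg \cite[Theorem 3.1]{Sch2}. The second use of the trick excludes the examples whose existence is left open in \cite[\S1.1]{Sh}.

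\begin{proposition}\label{prop:qcf}
A quasi-co-Frobenius coquasi-bialgebra with preantipode is co-Frobenius.
\end{proposition}

\begin{proof}
We use these facts on a quasi-co-Frobenius coalgebra $H$ (\cite{SS}; see \cite[Theorem 1.4 and \S1.1]{Sh}). Each simple comodule $L$ has a finite-dimensional projective cover $P(L)$ and injective hull $E(L)$. The Nakayama functor $\Nak$ is an autoequivalence of ${}^H\M_f$ with $\Nak P(L)\cong E(L)$. There is a natural isomorphism $\Hom^H(P,Y)^*\cong\Hom^H(Y,\Nak P)$ for $P$ projective. Finally, $H$ is co-Frobenius if $\Nak$ preserves the dimensions of simple comodules.

The functor $V\ot-$ has the exact right adjoint $V^\star\ot-$, so it preserves projectives. For $P$ projective,
\[
\Hom^H\big(Y,\Nak(V\ot P)\big)\cong\Hom^H(P,V^\star\ot Y)^*\cong\Hom^H(Y,V^{\star\star}\ot\Nak P),
\]
naturally in $Y$ and $P$. A projective presentation of $\K$ now gives $\Nak V\cong V^{\star\star}\ot\Nak\K$. Since $\Nak V\cong\K$ for some $V$, we have $\dim\Nak\K=1$. Hence $\nu(V)=\dim\Nak V$ is multiplicative.

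The functor $-\ot V$ has the exact left adjoint $-\ot V^\star$, so it preserves injectives. For $L$ simple, $\Nak L$ is a quotient of $E(L)$, which embeds in $E(\K)\ot L$. Also $L$ embeds in $E(L)\cong P(\Nak L)$, which is a quotient of $\Nak L\ot P(\K)$. Thus $\nu(L)\le\dim E(\K)\dim L$ and $\dim L\le\dim P(\K)\,\nu(L)$. These bounds extend to all $V$ by exactness of $\Nak$, so $\nu=\dim$.
\end{proof}

\section{Quasi-bialgebras with preantipode}

Let $A$ be a quasi-bialgebra with reassociator $\Phi$, and write $\phi=\Phi^{-1}$. A \emph{preantipode} \cite{S1} is a linear map $S:A\to A$ with
\[
a_1S(ba_2)=\eps(a)S(b)=S(a_1b)a_2,\qquad \Phi^1S(\Phi^2)\Phi^3=1.
\]
We call $A$ \emph{quasi-Hopf} if there are an anti-algebra map $\sigma:A\to A$, not necessarily bijective, and elements $\alpha,\beta\in A$ with
\begin{gather*}
\sigma(a_1)\alpha a_2=\eps(a)\alpha,\qquad a_1\beta\sigma(a_2)=\eps(a)\beta,\\
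\Phi^1\beta\sigma(\Phi^2)\alpha\Phi^3=1=\sigma(\phi^1)\alpha\phi^2\beta\sigma(\phi^3).
\end{gather*}

\subsection{The finite dual}

\begin{theorem}\label{thm:finitedual}
Over a field, the finite dual $A^\circ$ of a quasi-bialgebra with preantipode is a coquasi-Hopf algebra.
\end{theorem}

\begin{proof}
By \cite[Proposition 3.3 and Remark 3.5]{S2}, $A^\circ$ is a coquasi-bialgebra with preantipode whose reassociator is evaluation at $\Phi$. The inverse of the reassociator is evaluation at $\phi$. As $\Phi,\phi\in A^{\ot3}$, Corollary \ref{cor:finite} applies.
\end{proof}

\subsection{Changing the fibre functor}
Over any commutative ring, $A$ has a preantipode if and only if the functor $-\ot A:{}_A\M\to{}_A\M_A^A$ into quasi-Hopf bimodules is an equivalence (\cite{S1}, \cite[Theorem 2.9]{S3}). A quasi-Hopf bimodule is a bimodule $X$ with a counital bimodule map $X\to X\ot A$, $x\mapsto x_0\ot x_1$, such that
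\begin{equation}\label{eq:hopfbim}
\Phi\cdot(x_{00}\ot x_{01}\ot x_1)=(x_0\ot x_{11}\ot x_{12})\cdot\Phi .
\end{equation}

\begin{lemma}\label{lem:morita}
Let $B$ be a Hopf algebra over a commutative ring $\K$, let $P$ be a progenerator of ${}_B\M$, and let $F=\Hom_B(P,-):{}_B\M\to\M$. Suppose that $F(\K)\cong\K$ and that there is a natural isomorphism $\varphi_{M,N}:F(M)\ot F(N)\to F(M\ot N)$. Then $A=\End_B(P)^{\mathrm{op}}$ is a quasi-bialgebra with preantipode, in such a way that $F$ lifts to a monoidal equivalence ${}_B\M\to{}_A\M$.
\end{lemma}

\begin{proof}
Identify $F(\K)$ with $\K$. Then $\varphi_{-,\K}$ and $\varphi_{\K,-}$ are automorphisms of $F$, and $\varphi_{\K,\K}$ is a unit of $\K$. Replacing $\varphi_{M,N}$ by $\varphi_{\K,\K}\,\varphi_{M,N}(\varphi_{M,\K}^{-1}\ot\varphi_{\K,N}^{-1})$ makes $F$ neutral. Transport the monoidal structure along the Morita equivalence ${}_B\M\simeq{}_A\M$ given by $F$. The forgetful functor of ${}_A\M$ becomes neutral quasi-monoidal, and this amounts to a quasi-bialgebra structure on $A$ (see \cite[Lemma 1.3]{S3}).

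It remains to see that having a preantipode depends only on the linear monoidal category ${}_A\M$. By the Eilenberg--Watts theorem, bimodules $X$ correspond to linear colimit-preserving endofunctors $G=X\ot_A-$. Bimodule maps $X\to X\ot A$ correspond to natural transformations $\xi_{M,N}:G(M\ot N)\to G(M)\ot N$ in ${}_A\M$, through
\[
\xi_{M,N}\big(x\ot_A(m\ot n)\big)=(x_0\ot_Am)\ot x_1n.
\]
Evaluating on free modules of rank one, we see that counitality and \eqref{eq:hopfbim} become
\[
\xi_{M,\K}=\id,\qquad \mathfrak a\circ(\xi_{M,N}\ot Q)\circ\xi_{M\ot N,Q}=\xi_{M,N\ot Q}\circ G(\mathfrak a).
\]
The object $V\ot A$, whose coaction is $v\ot a\mapsto\phi\cdot(v\ot a_1\ot a_2)$, corresponds to $(V\ot-,\mathfrak a^{-1})$. So $A$ has a preantipode if and only if $V\mapsto(V\ot-,\mathfrak a^{-1})$ is an equivalence onto the category of such pairs $(G,\xi)$. This property is invariant under linear monoidal equivalences, and it holds for the Hopf algebra $B$.
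\end{proof}

\subsection{A preantipode without an antipode}
Let $\K$ be any field. Put $\Lambda=(\Z/4)^2$ and $T=(\Z/4)^3$. We call $\gamma$ the \emph{level} of $g=(\gamma,i,j)\in T$. The group $\Lambda$ acts on $T$ by the group automorphisms
\[
(a,b)\cdot(\gamma,i,j)=(\gamma,\,i+a\gamma,\,j+b\gamma).
\]
It acts simply transitively on each odd level.

Consider the commutative Hopf algebra $R=\K[SL_4]\ot\K[y]/(y^4-1)$, with $y$ grouplike. Grade it by $\Lambda$, giving degree $(1,0)$ to the entries of the generic matrix $\mathbf x$ and degree $(0,1)$ to $y$. Then $\Delta(R_\lambda)\subseteq R_\lambda\ot R_\lambda$. Let $\K^T$ be the Hopf algebra of functions on $T$, with primitive idempotents $e_g$. Let $B=\K^T\#R$ be the smash product algebra with relations
\[
f\,e_g=e_{\lambda\cdot g}\,f\qquad(f\in R_\lambda).
\]
Since $\Lambda$ acts by group automorphisms, the comultiplications and counits of $\K^T$ and $R$ respect these relations. So $B$ is a Hopf algebra, with antipode $e_gf\mapsto S_R(f)e_{-g}$. The subalgebra $O=R_{(0,0)}$ is central.

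The sums of the $e_g$ over the four levels are central idempotents. Hence ${}_B\M$ is the product of four categories, the modules of level $\gamma$, and levels add under $\ot$. Let $E_g:{}_B\M\to\M$ be the functor $M\mapsto e_gM$, which is represented by $Be_g$. The forgetful functor is $U=\bigoplus_\gamma U_\gamma$, where $U_\gamma$ is the sum of the $E_g$ of level $\gamma$. We have
\begin{equation}\label{eq:conv}
E_h(M\ot N)=\bigoplus_{g\in T}E_g(M)\ot E_{h-g}(N).
\end{equation}

Write $nG$ for the direct sum of $n$ copies of a functor $G$. Call a functor \emph{even} if it is isomorphic to some $2G$. An invertible $n\times n$ matrix over $R$ with entries in $R_\lambda$ has its inverse with entries in $R_{-\lambda}$, and so it defines an isomorphism $nE_g\cong nE_{\lambda\cdot g}$. The matrices $(y)$, $\mathbf x$ and $\bigwedge^2\mathbf x$ give
\begin{equation}\label{eq:rel}
E_g\cong E_{(0,1)\cdot g},\qquad 4E_g\cong4E_{(1,0)\cdot g},\qquad 6E_g\cong6E_{(2,0)\cdot g}.
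\end{equation}
We draw three consequences.
\begin{itemize}
\item[(i)] If $g$ has level $\gamma\ne0$, then $E_g\cong E_{g+(0,0,2)}$. Hence $U_\gamma$ is even.
\item[(ii)] If $g$ and $h$ have the same odd level $\gamma$, then $4E_g\cong4E_h$. Moreover $U_\gamma\cong\bigoplus_i4E_{(\gamma,i,0)}\cong16E_g$.
\item[(iii)] For $g$ of level $1$, put $g'=g+(0,1,0)$. Then $14E_g\oplus2E_{g'}$ is independent of $g$ up to isomorphism.
\end{itemize}
To see (iii), note that this functor is isomorphic to $4E_g\oplus6E_g\oplus6E_{g'}$ by (ii), and that $6E_{(1,i,j)}$ depends only on the parity of $i$ by \eqref{eq:rel}.

Fix $c=(1,0,0)$ and define
\[
F_1=14E_c\oplus2E_{c'},\qquad F_\gamma=U_\gamma\quad(\gamma\ne1),\qquad F=\bigoplus_\gamma F_\gamma.
\]
The functor $F_\gamma$ is even for $\gamma\ne0$, and $2F_\gamma\cong2U_\gamma$ for all $\gamma$ by (ii). Thus $F$ is represented by a module $P=\bigoplus_\gamma P_\gamma$ with $P\oplus P\cong B\oplus B$. In particular $P$ is a progenerator.

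\begin{lemma}\label{lem:qm}
We have $F(\K)=\K$ and a natural isomorphism $F(M)\ot F(N)\cong F(M\ot N)$.
\end{lemma}

\begin{proof}
The trivial module has level $0$, which gives the first claim. For the second, we may assume that $M$ has level $\gamma$ and $N$ has level $\gamma'$. Each argument below also works with the roles of $M$ and $N$ exchanged.

Let $\gamma=0$. If $\gamma'\neq1$, both sides are $U(M)\ot U(N)$. If $\gamma'=1$, then by \eqref{eq:conv} and (iii),
\[
F(M\ot N)=\bigoplus_{g\text{ of level }0}E_g(M)\ot\big(14E_{c-g}\oplus2E_{(c-g)'}\big)(N)\cong F(M)\ot F(N).
\]

Now let $\gamma,\gamma'\ne0$. As $F_{\gamma'}$ is even and $2F_\gamma\cong2U_\gamma$, we have $F(M)\ot F(N)\cong U(M)\ot F(N)$. As $U_\gamma$ is even and $2F_{\gamma'}\cong2U_{\gamma'}$, this is isomorphic to $U(M)\ot U(N)=U(M\ot N)$. So we are done unless $\gamma+\gamma'=1$, in which case we may take $(\gamma,\gamma')=(2,3)$. Let $h$ have level $1$. By (i), the summands of \eqref{eq:conv} indexed by $g$ and by $g+(0,0,2)$ are isomorphic. Hence
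\[
2E_h(M\ot N)\cong\bigoplus_{g=(2,i,j),\ j\in\{0,1\}}E_g(M)\ot4E_{h-g}(N).
\]
By (ii) this is independent of $h$. Therefore $F(M\ot N)\cong16E_c(M\ot N)\cong U(M\ot N)$.
\end{proof}

\begin{theorem}\label{thm:example}
Over every field there is a quasi-bialgebra with preantipode which is not a quasi-Hopf algebra. It can be chosen finitely generated as an algebra, finite as a module over its centre, and with a module category monoidally equivalent to that of a Hopf algebra.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:morita} and \ref{lem:qm}, $A=\End_B(P)^{\mathrm{op}}$ is a quasi-bialgebra with preantipode, and ${}_A\M\simeq{}_B\M$ monoidally.

Setting $\det=1$ identifies the degree $n$ part of $\K[\mathbf x,\det^{-1}]$ with $R_{(n,0)}$. Thus $O$ is the coordinate ring of $PGL_4=\mathbb P^{15}\setminus\{\det=0\}$, and $R_{(n,0)}$ is the invertible module $O(n)$. In particular $B$ is finite over the finitely generated central subalgebra $O$. So is $A$, because $M_2(A)\cong M_2(B)$. Since $\det$ is irreducible of degree $4$, the group $\mathrm{Pic}(O)$ is cyclic of order $4$, generated by $O(1)$ \cite[II.6.4, II.6.5 and II.6.16]{Ha}.

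Write $A=\prod_\gamma A_\gamma$, where $A_\gamma=\End_B(P_\gamma)^{\mathrm{op}}$ has unit $1_\gamma$. Levels add, so $\Delta(1_\zeta)=\sum_{\gamma+\gamma'=\zeta}1_\gamma\ot1_{\gamma'}$, and $\eps(1_\zeta)=0$ for $\zeta\neq0$.

Suppose that $(\sigma,\alpha,\beta)$ makes $A$ quasi-Hopf, and let $\gamma+\gamma'\ne0$. Take $a=1_{\gamma+\gamma'}$ in $\sigma(a_1)\alpha a_2=\eps(a)\alpha$ and multiply by the central element $1_{\gamma'}$. This gives $\sigma(1_\gamma)1_{\gamma'}\alpha=0$. As $\sigma(1_\gamma)$ commutes with the image of $\sigma$,
\[
\sigma(1_\gamma)1_{\gamma'}=\sigma(\phi^1)\,\sigma(1_\gamma)1_{\gamma'}\alpha\,\phi^2\beta\sigma(\phi^3)=0 .
\]
It follows that $\sigma(1_3)=\sigma(1_3)1_1=1_1$. So $\sigma$ restricts to a unital anti-homomorphism $A_3\to A_1$.

By (ii), $P_3$ is a direct sum of $16$ isomorphic modules. Hence $A_3$ contains a full system of $16\times16$ matrix units, and then so does $A_1$. This means that
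\[
P_1=(Be_c)^{\oplus14}\oplus(Be_{c'})^{\oplus2}\cong N^{\oplus16}
\]
for some $B$-module $N$. The action of $\Lambda$ on level $1$ is simply transitive, so $e_cBe_c\cong O$ and $e_cBe_{c'}\cong R_{(-1,0)}=O(-1)$ as $O$-modules. Therefore
\[
O^{\oplus14}\oplus O(-1)^{\oplus2}\cong(e_cN)^{\oplus16}.
\]
The module $e_cN$ is then invertible. Taking determinants gives $O(-2)\cong(e_cN)^{\ot16}\cong O$. This is impossible, since $O(1)$ has order $4$.
\end{proof}

\begin{remark}\label{rem:ring}
A variant shows that the equivalence of (1) and (4) in Theorem \ref{thm:main} fails for coquasi-antipodes. Take $O$ as the base ring. Let $T=(\Z/4)^2$ and $B=O^T\#\,O[y]/(y^4-1)$, with $ye_{(\gamma,j)}=e_{(\gamma,j+\gamma)}y$. The functors $E_g$ of a given odd level are now all isomorphic. The module $Q=O^{\oplus2}\oplus O(1)^{\oplus2}$ satisfies $Q\oplus Q\cong O^{\oplus8}$, because $\mathbf x$ gives $O(1)^{\oplus4}\cong O^{\oplus 4}$. Put $F_1=Q\ot E_{(1,0)}$, and $F_\gamma=U_\gamma$ for $\gamma\ne1$.

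Again $2F_\gamma\cong2U_\gamma$, and $F_\gamma$ and $U_\gamma$ are even for $\gamma\ne0$. For levels $(0,1)$ we have $E_{(1,0)}(M\ot N)\cong U(M)\ot E_{(1,0)}(N)$. For levels $(2,3)$ the functor $E_{(1,0)}(M\ot N)$ is even, so $F(M\ot N)\cong U(M\ot N)$. Hence Lemma \ref{lem:qm} remains true. Lemma \ref{lem:morita} gives a quasi-bialgebra $A$ with preantipode, projective of rank $64$, with $A_3\cong M_4(O)$ and $A_1\cong\End_O(Q)$. As $\det Q=O(2)$ is not a fourth power, the argument above shows that $A$ is not quasi-Hopf.

The linear dual $H=A^*$ therefore has a preantipode and no coquasi-antipode. It is the coend of the right rigid category ${}^H\M_f$, and all its fibres are coquasi-Hopf by Corollary \ref{cor:finite}.
\end{remark}

\appendix
\section{A local-global lemma}

\begin{lemma}\label{lem:lg}
Let $E$ be an associative unital $\K$-algebra, $\mathfrak r$ a right ideal and $\mathfrak l$ a left ideal with $\mathfrak l\,\mathfrak r=0$. Put $N=\mathfrak r+\mathfrak l$. If the class of $1$ vanishes in $(E/N)\ot\kappa(\p)$ for every prime $\p$ of $\K$, then $1\in N$.
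\end{lemma}

\begin{proof}
Since $\mathfrak l\,\mathfrak r=0$, the submodule $N$ is closed under multiplication, and hence so is the set $1+N$. Suppose that $1\notin N$. By Zorn's lemma there is an ideal $I$ of $\K$ which is maximal subject to $1\notin N+IE$. It is proper. The hypotheses pass to the $\K/I$-algebra $E/IE$, so we may assume that $I=0$. Then for every nonzero $a\in\K$ there is $x\in E$ with $ax\in1+N$.

Let $a,b\ne0$, and choose $ax,by\in1+N$. Then $abxy\in1+N$, while $0\notin1+N$. So $ab\ne0$, and $\K$ is a domain. The hypothesis for $\p=0$ now gives a nonzero $a\in\K$ with $a1=r'+l'$, where $r'\in\mathfrak r$ and $l'\in\mathfrak l$. Choose $x$ with $ax=1+r+l$, where $r\in\mathfrak r$ and $l\in\mathfrak l$. Then
\[
axr'=r'+rr'\in\mathfrak r,\qquad l'ax=l'+l'l\in\mathfrak l .
\]
As $a$ is central,
\[
(ax)^2=ax(r'+l')x=(axr')x+x(l'ax)\in N.
\]
But $(ax)^2$ also lies in $1+N$. Hence $1\in N$, a contradiction.
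\end{proof}

\end{document}
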